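\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Wig}{Wig}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Sch}{\mathcal S}

\title[Optimal real Paley-Wiener theorems]{Optimal real Paley-Wiener theorems for ultradifferentiable functions with arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the functions of $\Sch_\omega$ whose Fourier transform is supported in a given closed set, by means of the Gabor transform and, for compact sets, of differential operators and the Wigner transform. This extends a theorem of Boiti, Jornet and Oliaro for cubes, and sharpens it for cubes as well: the dilation of the weight in their estimates is replaced by a decay in the order of the derivative. For every closed set and every weight we find the optimal bounds for the derivatives. We also decide for which polynomials the iterates $P(D)^nf$ obey an estimate without dilation.
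\end{abstract}

\maketitle

\section{Introduction}

The theorem of Paley and Wiener recovers the convex hull of $\supp\hat f$ from the growth of $f$ on $\C^d$. Its ``real'' counterparts use only the size of the derivatives of $f$ on $\R^d$, and they can detect sets that are neither convex nor bounded. They originate in work of Bang \cite{B1} and Tuan \cite{T}; see also \cite{A}. A model result is that of Andersen and de Jeu \cite[Theorem 2.2]{AD}: for a Schwartz function $f$, one has $|P|\le R$ on $\supp\hat f$ if and only if $|P(D)^nf(x)|\le C_Nn^NR^n(1+|x|)^{-N}$ for all $N$ and $n\ge1$. General compact sets are treated in \cite{B2,AD}, with unweighted $L^p$-norms in the latter.

Boiti, Jornet and Oliaro \cite{BJO} carried this theory over to the classes $\Sch_\omega$ of Bj\"orck \cite{Bj}, for weights in the sense of \cite{BMT}. Their main result \cite[Theorem 3.17]{BJO} concerns the cube $Q_R=[-R,R]^d$. It says that $f\in\Sch_\omega$ and $\supp\hat f\subseteq Q_R$ if and only if
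\begin{equation}\label{old}
|D^\alpha f(x)|\le C_\lambda R^{|\alpha|}e^{-\lambda\omega\left(\frac{x}{|\alpha|+1}\right)}\qquad\text{for all }\lambda>0.
\end{equation}
It also gives equivalent conditions on weighted norms of $D^\alpha f$ and of the Wigner transform, with the same dilation of the weight. The closest later results that we know are due to Bang and Huy. They bound $\|D^\alpha f\|_{L^p}$ by $C\sup_K|\xi^\alpha|$ when $\hat f$ has some smoothness and is supported in a compact set $K$ of a certain class \cite{BH2,BH3}. In one variable and for power weights they gain a factor $|\alpha|^{-\varrho}$ with $\varrho<1$ \cite{BH1}.

Our purpose is to remove the restriction to cubes and to find the optimal estimates. Put $\kappa(t)=\int_1^\infty\omega(tu)u^{-2}du\ge\omega(t)$. We show that \eqref{old} can be replaced by
\begin{equation}\label{new}
|D^\alpha f(x)|\le C_\lambda R^{|\alpha|}e^{-\lambda\omega(x)-\lambda\kappa(|\alpha|)}\qquad\text{for all }\lambda>0,
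\end{equation}
and that every bound valid for all such $f$ is a consequence of \eqref{new}. We obtain bounds that are optimal in this sense for every closed set and every weight. The reason for the improvement is simple. The derivatives of the symbol $R^{-|\alpha|}\xi^\alpha$ are large only near the boundary of the support, and there $\hat f$ is flat.

Section 2 contains the preliminaries. In Section 3 we measure this flatness and deduce the optimal bounds (Theorem \ref{opt}). After a limit formula for the Wigner transform we reach our main result, Theorem \ref{main}, which holds for all compact sets. Section 4 deals with unbounded supports. Every closed set is detected by the Gabor transform (Theorem \ref{closed}), and the loss due to the degree of $P$ in \cite[Theorem 4.2]{BJO} is unnecessary (Theorem \ref{iter}). The dilation cannot be removed for all polynomials, and Theorem \ref{crit} says exactly when it can.

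Several tools are borrowed. Lemma \ref{flat} follows the classical method for estimating the depth of a zero in a non-quasianalytic class; see \cite{MS}. Lemma \ref{cut} is the construction of \cite[Theorem 1.3.5]{H2} with a suitable choice of scales; see \cite{R} for optimal cut-off functions and for $\kappa$. The use of Gaussians is close to the heat kernel method \cite{M,SY}, and the lower bound in Proposition \ref{limit} is the argument of \cite[Proposition 2.4]{AD}.

\section{Preliminaries}

We work with the same weights as \cite{BJO}, whose statements we quote with the numbering of the arXiv version.

\begin{Def}
A \emph{weight function} is a continuous non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ such that, for some $L\ge1$ and $b,c>0$:
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)\le L(\omega(t)+1)$;
\item[$(\beta)$] $\int_1^\infty\omega(t)t^{-2}dt<\infty$;
\item[$(\gamma)$] $\omega(t)\ge b\log(1+t)-c$;
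\item[$(\delta)$] $\varphi(t)=\omega(e^t)$ is convex.
\end{itemize}
For $z\in\C^d$ we write $\omega(z)=\omega(|z|)$, where $|z|$ is the Euclidean norm.
\end{Def}

Passing to $\max\{\omega-\omega(1),0\}$ affects only constants, so we assume that $\omega=0$ on $[0,1]$. We have $\omega(t)=o(t)$, $e^{-\lambda\omega}\in L^1(\R^d)$ for $\lambda\ge(d+1)/b$, and
\begin{equation}\label{sub}
\omega(t_1+t_2)\le L(\omega(t_1)+\omega(t_2)+1).
\end{equation}
The function
\[
\kappa(t)=\int_1^\infty\frac{\omega(tu)}{u^2}\,du=t\int_t^\infty\frac{\omega(u)}{u^2}\,du,\qquad\kappa(0)=0,
\]
is continuous and non-decreasing, $\kappa\ge\omega$, and $\kappa(t)/t$ decreases to $0$. In particular $\kappa(rt)\ge\min\{r,1\}\kappa(t)$. It is comparable to $\omega$ at infinity for $\log(1+t)$ and for $t^\sigma$, $0<\sigma<1$, but not in general. For $\lambda,r>0$ and $k\in\N_0$ we set
\begin{gather*}
M_k^\lambda=\sup_{t\ge1}t^ke^{-\lambda\omega(t)},\\
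\omega^\star_\lambda(r)=\sup_{t\ge0}\,(\lambda\omega(t)-rt),\qquad
\kappa^\star_\lambda(r)=\sup_{t\ge0}\,(\lambda\kappa(t)-rt).
\end{gather*}
Thus $M_k^\lambda=e^{\lambda\varphi^*(k/\lambda)}$ in the notation of \cite{BJO}. It may be infinite, in which case an upper bound containing it is void.

\begin{Lemma}\label{prop}
Let $\lambda,r>0$ and $j,k\in\N_0$.
\begin{itemize}
\item[(i)] $M_0^\lambda=1\le M_k^\lambda$, $M_k^\lambda$ decreases in $\lambda$, and $t^k\le M_k^\lambda e^{\lambda\omega(t)}$ for $t\ge0$.
\item[(ii)] $(M_k^\lambda)^{1/k}$ increases in $k\ge1$. Moreover $M_j^\lambda M_k^\lambda\le M_{j+k}^\lambda$, $M_{j+k}^{2\lambda}\le M_j^\lambda M_k^\lambda$, and $M_{Ak}^{A\lambda}=(M_k^\lambda)^A$ for $A\in\N$.
\item[(iii)] Given $A\ge1$, for all large $\mu$ there is $C$ such that
\[
A^kM_k^\mu\le CM_k^\lambda\quad(k\in\N_0),\qquad\inf_{k\in\N_0}A^kM_k^\mu t^{-k}\le Ce^{-\lambda\omega(t)}\quad(t>0).
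\]
\item[(iv)] $(k/r)^k\le e^kM_k^\lambda e^{\omega_\lambda^\star(r)}$.
\item[(v)] $0\le\omega_\lambda^\star(r)\le\kappa_\lambda^\star(r)<\infty$. Moreover $\kappa_\lambda^\star(r)$ increases in $\lambda$, decreases in $r$, and $\kappa^\star_{A\lambda}(Ar)=A\kappa_\lambda^\star(r)$ for $A>0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Parts (i), (ii) and (v) are immediate from the definitions, and (iv) is (i) with $t=k/r$. The first inequality in (iii) holds because $\lambda\omega(At)-\mu\omega(t)$ is bounded above for large $\mu$. For the second, take $k=0$ if $t\le1$. If $t>1$, let $k$ be the integer part of the slope of a supporting line of $\lambda\varphi$ at $\log t$. Then $M_k^\lambda t^{-k}\le te^{-\lambda\omega(t)}$. Apply this with $\lambda+1/b$, and use $(\gamma)$ and the first inequality.
\end{proof}

We write $\F f(\xi)=\hat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$ and $D=-i\partial$. By \cite[Theorem 2.5]{BJO}, $\Sch_\omega(\R^d)$ is the Fr\'echet space of the smooth functions for which all the norms
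\[
\|g\|_\lambda=\sup_{\alpha\in\N_0^d}\sup_{\xi\in\R^d}|\partial^\alpha g(\xi)|\,e^{\lambda\omega(\xi)}/M^\lambda_{|\alpha|},\qquad\lambda>0,
\]
are finite. The Fourier transform is an automorphism of it. It contains non-negative functions with integral $1$ and arbitrarily small support \cite{Bj,BMT}. Lemma \ref{prop}(i) gives
\begin{equation}\label{F1}
|\partial^\alpha\hat u|\le M^\lambda_{|\alpha|}\|e^{\lambda\omega}u\|_{L^1},
\end{equation}
and hence, by Fourier inversion and \eqref{sub},
\begin{equation}\label{F2}
\|h\|_\lambda\le e^{\lambda L(\omega(\xi)+1)}\|e^{\lambda\omega}\hat h\|_{L^1}\qquad\text{if }\supp h\subseteq\overline B(\xi,1).
\end{equation}
In the other direction, $|x_j^k\hat h(x)|\le\|\partial_j^kh\|_{L^1}$ for $h\in\Sch$. By Lemma \ref{prop}(iii), for every $\lambda$ there are $\mu$ and $C$ such that, for all $B,s>0$,
\begin{equation}\label{F3}
\|\partial_j^kh\|_{L^1}\le Bs^{-k}M_k^\mu\ \text{ for all }j,k\quad\Longrightarrow\quad|\hat h(x)|\le CBe^{-\lambda\omega(sx)}.
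\end{equation}

The Gabor and Wigner transforms are
\begin{align*}
V_\psi f(x,\xi)&=\int f(y)\overline{\psi(y-x)}e^{-i\langle y,\xi\rangle}dy,\\
\Wig f(x,\xi)&=\int f\big(x+\tfrac y2\big)\overline{f\big(x-\tfrac y2\big)}e^{-i\langle y,\xi\rangle}dy,
\end{align*}
with their usual extensions to ultradistributions. If $f\in\Sch_\omega(\R^d)$, then $\Wig f\in\Sch_\omega(\R^{2d})$; see \cite[Section 2]{BJO}. The norm of $L^{p,q}(\R^{2d})$ is the $L^p$-norm in $x$ followed by the $L^q$-norm in $\xi$. We need the following converse.

\begin{Lemma}[{\cite[Lemma 3.16]{BJO}}]\label{wiglem}
Let $1\le p,q\le\infty$ and $f\in\Sch_\omega'(\R^d)$. If $e^{\lambda\omega(x)+\mu\omega(\xi)}\Wig f\in L^{p,q}$ for all $\lambda,\mu>0$, then $f\in\Sch_\omega(\R^d)$.
\end{Lemma}

\section{Optimal real Paley-Wiener estimates}

Unless otherwise stated, $K\subseteq\R^d$ is a closed set with non-empty interior $K^\circ$. We write $\|F\|_K=\sup_K|F|$ and
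\[
\PW_K^\omega=\{f\in\Sch_\omega(\R^d):\ \supp\hat f\subseteq K\}.
\]
This is a Fr\'echet space with the norms $\|\hat f\|_\lambda$. For $\xi\in K^\circ$ we put
\[
\delta(\xi)=\min\{1,\dist(\xi,\R^d\setminus K)\},\qquad E_\lambda(\xi)=\kappa_\lambda^\star(\delta(\xi))+\lambda\omega(\xi).
\]
By Lemma \ref{prop}(v), $0\le AE_\lambda\le E_{A\lambda}$ for $A\ge1$, and
\begin{equation}\label{scale}
\kappa_\lambda^\star(s\delta)\le\kappa^\star_{\lambda/s}(\delta),\qquad0<s\le1.
\end{equation}
The first two lemmas show that $e^{-E_\lambda}$ describes the exact size of the functions supported in $K$.

\begin{Lemma}\label{flat}
Let $g\in\Sch_\omega(\R^d)$ be supported in $K$. All the derivatives of $g$ vanish outside $K^\circ$, and for every $\lambda>0$ there is $C$ such that
\[
|\partial^\alpha g(\xi)|\le CM^\lambda_{|\alpha|}e^{-E_\lambda(\xi)},\qquad\xi\in K^\circ,\ \alpha\in\N_0^d.
\]
\end{Lemma}

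\begin{proof}
The first assertion follows by continuity. The second is clear if $\delta=\delta(\xi)=1$. Otherwise $\xi=\xi_0+\delta\theta$ with $\xi_0\notin K^\circ$ and $|\theta|=1$. Let $h(u)=\partial^\alpha g(\xi_0+u\theta)$ for $u\ge0$ and $h(u)=0$ for $u<0$. This function is smooth. Since $|\xi_0+u\theta|\ge|u+\langle\xi_0,\theta\rangle|$, for large $\mu\ge\lambda$ we have
\[
\|h^{(k)}\|_{L^1}\le d^k\|g\|_{2\mu}M^{2\mu}_{|\alpha|+k}\int_\R e^{-2\mu\omega(u)}du\le CM^\mu_{|\alpha|}d^kM_k^\mu.
\]
The Laplace transform $H(\zeta)=\int_0^\infty h(u)e^{-\zeta u}du$ satisfies $|\zeta^kH(\zeta)|\le\|h^{(k)}\|_{L^1}$ for $\re\zeta\ge0$. By Lemma \ref{prop}(iii) and $(\gamma)$, if $\mu$ is large enough,
\[
|(1+\zeta)^2H(\zeta)|\le Be^{-4\pi\lambda\omega(\zeta)},\qquad\re\zeta\ge0,
\]
where $B=CM^\lambda_{|\alpha|}$ and $C$ is independent of $\xi$ and $\alpha$.

The logarithm of the modulus of a bounded holomorphic function on a half-plane is majorized by the Poisson integral of its boundary values. So, for $\zeta=t+iy$ with $t>0$,
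\[
\log|(1+\zeta)^2H(\zeta)|\le\log B-4\lambda\int_\R\frac{t\,\omega(y+v)}{t^2+v^2}\,dv\le\log B-2\lambda\kappa(t).
\]
In the last step we kept only a half-line on which $|v|\ge t$ and $vy\ge0$. Inverting the Laplace transform,
\[
|\partial^\alpha g(\xi)|=|h(\delta)|\le\frac{e^{t\delta}}{2\pi}\int_\R|H(t+iy)|\,dy\le Be^{t\delta-2\lambda\kappa(t)}.
\]
The infimum over $t$ is $Be^{-\kappa^\star_{2\lambda}(\delta)}\le Be^{-2\kappa_\lambda^\star(\delta)}$. We conclude by taking the geometric mean with the bound $|\partial^\alpha g(\xi)|\le\|g\|_{2\lambda}M^\lambda_{|\alpha|}e^{-2\lambda\omega(\xi)}$.
\end{proof}

\begin{Lemma}\label{cut}
For every $\nu>0$ there is $\mu>0$ with the following property. For each $0<r\le1$ there is $\chi\in\Sch_\omega(\R^d)$ such that
\[
\chi\ge0,\qquad\int\chi=1,\qquad\supp\chi\subseteq\overline B(0,r),\qquad\|e^{\nu\omega}\hat\chi\|_{L^1}\le e^{\mu+\kappa_\mu^\star(r)}.
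\]
\end{Lemma}

\begin{proof}
Let $\nu'=\nu+(d+1)/b$ and $A=ed\nu'+1$. Take the least $t\ge1$ with $A\kappa(t)/t\le r$. Either $t=1$ and $\omega(t)=0$, or $rt=A\kappa(t)$. In both cases $\nu'\omega(t)\le\kappa_\mu^\star(r)$ for $\mu\ge A+\nu'$.

Let $t_j=\min\{u\ge t:\nu'\omega(u)\ge j\}$ for $j\ge1$, and let $n(u)$ be the number of $j$ with $t_j\le u$. Then $n(u)=0$ for $u<t$, and $n(u)$ is the integer part of $\nu'\omega(u)$ for $u\ge t$. Hence
\[
\sum_j\frac1{t_j}=\int_t^\infty\frac{n(u)}{u^2}\,du\le\nu'\frac{\kappa(t)}t.
\]
Let $\chi_0$ be the infinite convolution of the uniform probability measures on the cubes $[-r_j,r_j]^d$, where $r_j=e\sqrt d/t_j$. It is supported in the ball of radius $ed\nu'\kappa(t)/t$. The Fourier transform of the $j$-th factor has modulus at most $1$, and at most $1/e$ when $|x|\ge t_j$. Therefore
\[
|\hat\chi_0(x)|\le e^{-n(|x|)}\le e^{1+\nu'\omega(t)-\nu'\omega(x)}.
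\]
Let $\chi$ be the convolution of $\chi_0$ with a non-negative function of $\Sch_\omega$ which has integral $1$ and is supported in $B(0,\kappa(t)/t)$. Then $\supp\chi\subseteq\overline B(0,r)$ and $\|e^{\nu\omega}\hat\chi\|_{L^1}\le Ce^{\nu'\omega(t)}$, with $C$ independent of $r$.
\end{proof}

By a \emph{symbol} we mean an entire function $F$ on $\C^d$ with polynomial growth on $\R^d$. We put $F(D)f=\F^{-1}(F\hat f)$ and, for $0\le s\le1$,
\[
N_{\lambda,s}(F)=\sup\big\{|F(z)|e^{-E_\lambda(\xi)}:\ \xi\in K^\circ,\ z\in\C^d,\ |z-\xi|\le s\delta(\xi)\big\}.
\]
This quantity decreases in $\lambda$. For $s=0$ it involves only real points, and we write
\[
N_\lambda(F)=\sup_{\xi\in K^\circ}|F(\xi)|e^{-E_\lambda(\xi)}.
\]

\begin{Prop}\label{key}
Let $f\in\PW_K^\omega$. For every $\lambda>0$ there is $C_\lambda$ such that, for all symbols $F$, all $0<s\le1$ and all $\alpha,\xi,x$,
\begin{align}
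|\partial^\alpha(F\hat f)(\xi)|&\le C_\lambda N_{\lambda,s}(F)s^{-|\alpha|}M^\lambda_{|\alpha|}e^{-\lambda\omega(\xi)},\label{key1}\\
|F(D)f(x)|&\le C_\lambda N_{\lambda,s}(F)e^{-\lambda\omega(sx)}.\label{key2}
\end{align}
\end{Prop}

\begin{proof}
We may take $\xi\in K^\circ$. Let $\mu\ge\lambda$. Cauchy's inequalities on the polydisc of radius $s\delta(\xi)/\sqrt d$, together with $\beta!\le|\beta|^{|\beta|}$ and Lemma \ref{prop}(iv), (v), give
\[
|\partial^\beta F(\xi)|\le N_{\lambda,s}(F)(e\sqrt d/s)^{|\beta|}M^\mu_{|\beta|}e^{2E_\mu(\xi)}.
\]
By Lemma \ref{flat} with parameter $3\mu$, we have $|\partial^\gamma\hat f(\xi)|\le CM^\mu_{|\gamma|}e^{-3E_\mu(\xi)}$. Leibniz' rule and Lemma \ref{prop}(ii) yield
\[
|\partial^\alpha(F\hat f)(\xi)|\le CN_{\lambda,s}(F)(2e\sqrt d/s)^{|\alpha|}M^\mu_{|\alpha|}e^{-\mu\omega(\xi)}.
\]
For large $\mu$ this implies \eqref{key1}, by Lemma \ref{prop}(iii). Finally, \eqref{key1} with a larger parameter and \eqref{F3} give \eqref{key2}.
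\end{proof}

\begin{Cor}\label{poly}
Let $P$ be a polynomial of degree at most $n$, and let $0<s\le1$. Then
\begin{equation}\label{BW}
N_{\lambda,s/d}(P)\le e^{sn}\|P\|_K.
\end{equation}
Consequently, for $f\in\PW_K^\omega$ and $\lambda>0$,
\begin{equation}\label{poly2}
|P(D)f(x)|\le C_\lambda\|P\|_K\,e^{sn-\lambda\omega(sx)},
\end{equation}
with $C_\lambda$ independent of $P$, $n$, $s$ and $x$.
\end{Cor}

\begin{proof}
By Bernstein's classical inequality, a polynomial of degree at most $n$ in one variable, bounded by $1$ on $[-1,1]$, is bounded at $\zeta\in\C$ by $(|\zeta|+\sqrt{1+|\zeta|^2})^n\le e^{n|\zeta|}$. The cube with centre $\xi$ and half side $\delta(\xi)/\sqrt d$ lies in $K$. Applying the inequality in each variable, we get
\[
|P(z)|\le\|P\|_Ke^{nd|z-\xi|/\delta(\xi)}.
\]
This proves \eqref{BW}. Then \eqref{poly2} follows from \eqref{key2} and $(\alpha)$.
\end{proof}

For the symbols that we need most, $s$ can be fixed at no cost.

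\begin{Def}
A family $\A$ of symbols, real on $\R^d$, is \emph{adapted} to $K$ if there is $0<s\le1/4$ with the following property. For all $F\in\A$ and $\xi\in K^\circ$ there is $\xi'\in\R^d$ such that $|\xi'-\xi|\le\delta(\xi)/2$ and
\[
|F(z)|\le|F(\eta)|\quad\text{for all }z\in\C^d,\ \eta\in\R^d\text{ with }|z-\xi|,\,|\eta-\xi'|\le s\delta(\xi).
\]
\end{Def}

For $a\notin K$ and $t>0$ we write
\[
\ell_a=\dist(a,K),\qquad G_{t,a}(z)=\exp\Big(-t\sum_j(z_j-a_j)^2\Big),
\]
so that $\|G_{t,a}\|_K=e^{-t\ell_a^2}$. With the window $\psi_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/4t}$ we have
\begin{equation}\label{gabor}
G_{t,a}(D)f(x)=e^{i\langle x,a\rangle}V_{\psi_t}f(x,a).
\end{equation}

\begin{Lemma}\label{fam}
The following families are adapted to $K$, and they satisfy the stated bounds for all $\lambda>0$, with $c>0$ independent of $\lambda$, $\alpha$ and $n$.
\begin{itemize}
\item[(i)] The monomials $z^\alpha$. If $K$ is compact, $N_\lambda(z^\alpha)\le\|z^\alpha\|_Ke^{-\lambda\kappa(c|\alpha|)}$.
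\item[(ii)] The Gaussians $G_{t,a}$, $t>0$, $a\notin K$. Here $N_\lambda(G_{t,a})\le e^{-t\ell_a^2-\lambda\kappa(t\ell_a)}$.
\item[(iii)] The powers of a real polynomial $P$, if $K$ is compact and contains no critical point of $P$. Here $N_\lambda(P^n)\le\|P\|_K^ne^{-\lambda\kappa(cn)}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $\delta=\delta(\xi)$. Since $\kappa_\lambda^\star(\delta)\ge\lambda\kappa(\tau)-\tau\delta$, a bound $|F(\xi)|\le\|F\|_Ke^{-\tau\delta(\xi)}$ on $K^\circ$ implies $N_\lambda(F)\le\|F\|_Ke^{-\lambda\kappa(\tau)}$.

(i) Let $r=\delta/(2\sqrt d)$, and take $\xi'_j=\xi_j\pm r$ with $|\xi'_j|=|\xi_j|+r$. For $s=1/(4\sqrt d)$ we have $|z_j|\le|\xi_j|+r/2\le|\eta_j|$. If $K\subseteq Q_R$, then $|\xi_j|\le(1-r/R)|\xi'_j|$, and so $|\xi^\alpha|\le\|z^\alpha\|_Ke^{-|\alpha|r/R}$.

(ii) Let $\ell=|\xi-a|$. Since $\overline B(\xi,\delta)\subseteq K$, we have $\ell\ge\ell_a+\delta$. This gives $G_{t,a}(\xi)\le e^{-t\ell_a^2-t\ell_a\delta}$. Take $\xi'=\xi+\delta(a-\xi)/(2\ell)$ and $s=1/8$. Then
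\begin{align*}
\re\sum_j(z_j-a_j)^2&\ge(\ell-\delta/8)^2-(\delta/8)^2=\ell^2-\ell\delta/4\\
&\ge(\ell-3\delta/8)^2\ge|\eta-a|^2.
\end{align*}

(iii) Take $\xi'=\xi\pm c_0\delta\,\nabla P(\xi)/|\nabla P(\xi)|$, with the sign of $P(\xi)$. If $c_0\le1/2$ is small, Taylor's formula gives $|P(\xi')|\ge|P(\xi)|+c_1\delta$, with $c_1>0$ independent of $\xi$. Since $P$ is Lipschitz on bounded subsets of $\C^d$, for small $s$ we get $|P(z)|\le|P(\xi)|+c_1\delta/2\le|P(\eta)|$. Also $|P(\xi)|\le\|P\|_K-c_1\delta\le\|P\|_Ke^{-c_1\delta/\|P\|_K}$.
\end{proof}

We can now describe all the valid estimates, with no assumption on the shape of $K$.

\begin{Th}\label{opt}
Let $\A$ be a family adapted to the closed set $K$.
\begin{enumerate}
\item For all $f\in\PW_K^\omega$ and $\lambda>0$ there is $C_\lambda$ such that
\[
|F(D)f(x)|\le C_\lambda N_\lambda(F)e^{-\lambda\omega(x)},\qquad F\in\A,\ x\in\R^d.
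\]
\item Let $\Phi:\A\times\R^d\to(0,\infty)$. Suppose that for each $f\in\PW_K^\omega$ there is $C_f$ with $|F(D)f(x)|\le C_f\Phi(F,x)$ for all $F$ and $x$. Then there are $\lambda$ and $C$ such that $N_\lambda(F)e^{-\lambda\omega(x)}\le C\Phi(F,x)$ for all $F$ and $x$.
\end{enumerate}
\end{Th}

\begin{proof}
(1) We have $\delta(\xi')\ge\delta(\xi)/2$. So \eqref{scale} and \eqref{sub} give $E_\lambda(\xi')\le E_{2L\lambda}(\xi)+\lambda L$. Since $|F(z)|\le|F(\xi')|$, it follows that $N_{\mu,s}(F)\le e^{\lambda L}N_\lambda(F)$ for $\mu\ge2L\lambda$. Now apply \eqref{key2} with a parameter $\mu$ so large that $\lambda\omega(x)-\mu\omega(sx)$ is bounded above.

(2) By the Banach-Steinhaus theorem there are $\nu$ and $C$ such that
\[
|F(D)f(x)|\le C\|\hat f\|_\nu\Phi(F,x),\qquad f\in\PW_K^\omega,\ F\in\A,\ x\in\R^d.
\]
Fix $F$, $x$ and $\xi\in K^\circ$ with $F(\xi)\ne0$. Take $\chi$ from Lemma \ref{cut}, with $L\nu$ in place of $\nu$ and $r=s\delta(\xi)$, and define
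\[
\hat f(\eta)=e^{-i\langle x,\eta\rangle}\chi(\eta-\xi').
\]
Then $f\in\PW_K^\omega$. On the ball $\overline B(\xi',r)$ the real function $F$ satisfies $|F|\ge|F(\xi)|$, so it has constant sign. Thus $(2\pi)^d|F(D)f(x)|\ge|F(\xi)|$.

On the other hand, $|\F\hat f(y)|=|\hat\chi(x+y)|$. By \eqref{F2}, \eqref{sub} and \eqref{scale},
\[
\|\hat f\|_\nu\le Ce^{\nu L(\omega(\xi)+\omega(x))}\|e^{L\nu\omega}\hat\chi\|_{L^1}\le C'e^{E_\lambda(\xi)+\lambda\omega(x)},
\]
with $C'$ and $\lambda$ independent of $F$, $x$ and $\xi$. Taking the supremum over $\xi$ gives the assertion.
\end{proof}

\begin{Cor}\label{cube}
Every $f\in\PW^\omega_{Q_R}$ satisfies \eqref{new}. Conversely, suppose that $\Phi>0$ and that $|D^\alpha f(x)|\le C_f\Phi(\alpha,x)$ for every $f\in\PW^\omega_{Q_R}$. Then, for some $\lambda$ and $C$,
\[
R^{|\alpha|}e^{-\lambda\omega(x)-\lambda\kappa(|\alpha|)}\le C\Phi(\alpha,x),\qquad\alpha\in\N_0^d,\ x\in\R^d.
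\]
\end{Cor}

\begin{proof}
The first part follows from Theorem \ref{opt}(1) and Lemma \ref{fam}(i). For the second we bound $N_\lambda(z^\alpha)$ from below. Fix $t_0>0$ with $\lambda\kappa(t_0)/t_0\le\min\{1,R/2\}$. Put $t=\max\{|\alpha|,t_0\}$, $r=\lambda\kappa(t)/t$ and $\xi=(R-r,\dots,R-r)$, so that $\delta(\xi)=r$. Since $\lambda\kappa(u)\le ru$ for $u\ge t$, we have $\kappa_\lambda^\star(r)\le\lambda\kappa(t)$. Also $\xi^\alpha\ge R^{|\alpha|}e^{-2rt/R}$. Hence
\[
N_\lambda(z^\alpha)\ge c_\lambda R^{|\alpha|}e^{-\lambda(1+2/R)\kappa(|\alpha|)}
\]
for some $c_\lambda>0$, and Theorem \ref{opt}(2) applies.
\end{proof}

\subsection{The Wigner transform and the main theorem}
For $f\in\Sch_\omega(\R^d)$ let $G(\eta,\xi)=\hat f(\xi+\eta/2)\overline{\hat f(\xi-\eta/2)}$. By Leibniz' rule, Lemma \ref{prop} and \eqref{sub}, $G\in\Sch_\omega(\R^{2d})$. If $\F_1$ is the Fourier transform in the first variable, then
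\begin{equation}\label{wig}
\Wig f=\F_1^{-1}G,\qquad\int\Wig f(x,\xi)\,dx=|\hat f(\xi)|^2.
\end{equation}
The next formulas have no dilation in the weight; compare \cite[Corollaries 3.14 and 4.3]{BJO}. We agree that $\sup\emptyset=0$.

\begin{Prop}\label{limit}
Let $f\in\Sch_\omega(\R^d)$, $S=\supp\hat f$, $1\le p,q\le\infty$ and $\lambda,\mu\ge0$. For all polynomials $P$ on $\R^d$ and $Q$ on $\R^{2d}$,
\begin{gather*}
\lim_{n\to\infty}\|e^{\lambda\omega}P(D)^nf\|_{L^p}^{1/n}=\sup_S|P|,\\
\lim_{n\to\infty}\big\|e^{\lambda\omega(x)+\mu\omega(\xi)}Q(D_x,\xi)^n\Wig f\big\|_{L^{p,q}}^{1/n}=\sup_{u,v\in S}\Big|Q\Big(u-v,\frac{u+v}2\Big)\Big|.
\end{gather*}
\end{Prop}

\begin{proof}
Consider the norms
\[
\|e^{\lambda\omega}\F^{-1}h\|_{L^p}\ \text{ on }\Sch_\omega(\R^d),\qquad\|e^{\lambda\omega(x)+\mu\omega(\xi)}\F_1^{-1}h\|_{L^{p,q}}\ \text{ on }\Sch_\omega(\R^{2d}).
\]
Denote either of them by $\|h\|$. It is continuous by \eqref{F3}, applied for fixed $\xi$ in the second case. By Parseval's formula and H\"older's inequality, $|\int h\phi|\le\|h\|\,\|\phi\|'$ for a continuous seminorm $\|\cdot\|'$ on the Schwartz space. We claim that, for $0\ne g\in\Sch_\omega$ and any polynomial $Q$,
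\[
\lim_{n\to\infty}\|Q^ng\|^{1/n}=R:=\sup_{\supp g}|Q|.
\]
The proposition follows by taking $g=\hat f$ and $g=G$, because $\supp G=\{(u-v,(u+v)/2):u,v\in S\}$.

Suppose that $R<\infty$. Apply \eqref{key1} and \eqref{BW} with $K=\supp g$, and absorb the geometric factor by Lemma \ref{prop}(iii). This gives $\|Q^ng\|_\nu\le C_{\nu,s}R^ne^{sn\deg Q}$ for all $\nu>0$ and $0<s\le1$. So the upper limit is at most $R$.

Now let $0<r<R\le\infty$. There is $\phi\in C_c^\infty(\{|Q|>r\})$ with $\int g\phi\ne0$. Each derivative of $Q^{-n}\phi$ is bounded by a power of $n+1$ times $(\min_{\supp\phi}|Q|)^{-n}$. Hence $\|Q^{-n}\phi\|'\le Cr^{-n}$, and $0<|\int g\phi|\le Cr^{-n}\|Q^ng\|$. So the lower limit is at least $r$.
\end{proof}

We come to the main result. In it, each estimate is required for every $\lambda>0$, with a constant that may depend on $f$ but not on the variables listed after the estimate.

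\begin{Th}\label{main}
Let $\omega$ be a weight function, $K\subset\R^d$ any non-empty compact set, and $1\le p,q\le\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $f\in\Sch_\omega(\R^d)$ and $\supp\hat f\subseteq K$.
\item[(b)] $f\in C^\infty(\R^d)$ and
\[
|P(D)f(x)|\le C_\lambda\|P\|_K\,e^{s\deg P-\lambda\omega(sx)},\quad P\in\C[\xi],\ 0<s\le1,\ x\in\R^d.
\]
\item[(c)] $f\in C^\infty(\R^d)$ and, for each real polynomial $P$ without critical points in $K$,
\[
|P(D)^nf(x)|\le C_{\lambda,P}\|P\|_K^n\,e^{-\lambda\omega(x)-\lambda\kappa(n)},\quad n\in\N_0,\ x\in\R^d.
\]
\item[(d)] $f\in C^\infty(\R^d)$ and, for all $\lambda\ge0$ and all polynomials $P$, we have $e^{\lambda\omega}f\in L^p$ and
\[
\lim_{n\to\infty}\|e^{\lambda\omega}P(D)^nf\|_{L^p}^{1/n}\le\|P\|_K.
\]
\item[(e)] $f\in\Sch'(\R^d)$ and
\begin{equation}\label{gest}
|V_{\psi_t}f(x,a)|\le C_\lambda e^{-t\ell_a^2-\lambda\omega(x)-\lambda\kappa(t\ell_a)},\quad t>0,\ a\notin K,\ x\in\R^d.
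\end{equation}
\item[(f)] $f\in\Sch_\omega'(\R^d)$ and, for all $\lambda,\mu\ge0$ and all polynomials $P$, we have $e^{\lambda\omega(x)+\mu\omega(\xi)}\Wig f\in L^{p,q}$ and
\[
\lim_{n\to\infty}\big\|e^{\lambda\omega(x)+\mu\omega(\xi)}P\big(\xi+\tfrac12D_x\big)^n\Wig f\big\|_{L^{p,q}}^{1/n}\le\|P\|_K.
\]
\end{itemize}
The operator $P(\xi+\frac12D_x)$ in {\rm(f)} can be replaced by multiplication by $P(\xi)$ if and only if $K^\circ$ is convex. If $K=Q_R$, the conditions above are also equivalent to each of the following.
\begin{itemize}
\item[(g)] $f\in C^\infty(\R^d)$ and
\[
|D^\alpha f(x)|\le C_\lambda R^{|\alpha|}e^{-\lambda\omega(x)-\lambda\kappa(|\alpha|)},\quad\alpha\in\N_0^d,\ x\in\R^d.
\]
\item[(h)] $f\in\Sch_\omega'(\R^d)$, $\Wig f$ is a function, and
\[
|\xi|_\infty^n|\Wig f(x,\xi)|\le C_\lambda R^ne^{-\lambda\omega(x)-\lambda\kappa(n)},\quad n\in\N_0,\ x,\xi\in\R^d.
\]
\end{itemize}
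\end{Th}

\begin{proof}
\emph{Condition {\rm(a)} implies the others.} If $K^\circ=\emptyset$, then $f=0$. Otherwise (b) is Corollary \ref{poly}. Conditions (c), (e) and (g) follow from Theorem \ref{opt}(1), Lemma \ref{fam} and \eqref{gabor}. Conditions (d) and (f) follow from Proposition \ref{limit}, with $Q(\eta,\xi)=P(\xi+\eta/2)$.

For (h), formula \eqref{wig} shows that $\Wig f$ is supported in $\R^d\times Q_R$. We apply Lemma \ref{flat} to this subset of $\R^{2d}$. At an interior point $\delta\le R-|\xi|_\infty$, and so
\[
|\xi|_\infty^n|\Wig f(x,\xi)|\le CR^ne^{-n\delta/R-\kappa_\lambda^\star(\delta)-\lambda\omega(x)}\le CR^ne^{-\lambda\kappa(n/R)-\lambda\omega(x)}.
\]

\emph{Each of {\rm(b), (c), (d), (e), (g)} implies {\rm(a)}.} In every case $e^{\lambda\omega}f\in L^1$ for all $\lambda$. For (b), (c) and (g) take the operator of order zero, and for (d) use H\"older's inequality. For (e) let $t\to0$, observing that $G_{t,a}(D)f\to f$ in $\Sch'$. It is now enough to prove that $\hat f(a)=0$ for $a\notin K$, since then $\hat f\in\Sch_\omega$ by \eqref{F1}.

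Under (e) we have $\hat f(a)=\int V_{\psi_t}f(x,a)\,dx=O(e^{-t\ell_a^2})$, and we let $t\to\infty$. Under (g) we have $|a_j|^n|\hat f(a)|\le\|D_j^nf\|_{L^1}\le CR^n$ for all $j$ and $n$, which suffices. In the remaining cases consider
\[
P_a(\xi)=\max_{u\in K}|u-a|^2-|\xi-a|^2.
\]
It has no critical point in $K$, and $\|P_a\|_K<P_a(a)$. Each of (b), with $s$ arbitrarily small, (c) and (d) gives
\[
\limsup_{n\to\infty}\|P_a(D)^nf\|_{L^1}^{1/n}\le\|P_a\|_K.
\]
Since $P_a(a)^n|\hat f(a)|\le\|P_a(D)^nf\|_{L^1}$, we get $\hat f(a)=0$.

\emph{Each of {\rm(f), (h)} implies {\rm(a)}.} Under (f), Lemma \ref{wiglem} gives $f\in\Sch_\omega$. By Proposition \ref{limit}, $|P_a|\le\|P_a\|_K$ on $S=\supp\hat f$, so that $a\notin S$ for every $a\notin K$. Under (h), letting $n\to\infty$ shows that $\Wig f=0$ for $|\xi|_\infty>R$. The case $n=0$ and Lemma \ref{wiglem} then give $f\in\Sch_\omega$, and \eqref{wig} gives $S\subseteq Q_R$.

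\emph{Multiplication by $P(\xi)$.} By Lemma \ref{wiglem}, Proposition \ref{limit} and the use of $P_a$, the modified condition means that $f\in\Sch_\omega$ and $\frac12(S+S)\subseteq K$. This always implies (a). If $K^\circ$ is convex the converse holds, because (a) gives $S\subseteq\overline{K^\circ}$. If $K^\circ$ is not convex, the open set $\frac12(K^\circ+K^\circ)$ is not contained in $K$; otherwise $K^\circ$ would be open and midpoint convex. So there are $u,v\in K^\circ$ with $(u+v)/2\notin K$. Any $f\in\PW_K^\omega$ with $\hat f(u)\hat f(v)\ne0$ then violates the modified condition.
\end{proof}

\begin{Rem}
By Theorem \ref{opt}, the estimates in (c) and (e) also hold with the right-hand side $C_\lambda N_\lambda(F)e^{-\lambda\omega(x)}$, where $F=P^n$ or $F=G_{t,a}$. In that form they are optimal for every $K$. The estimate in (g) is optimal as it stands, by Corollary \ref{cube}. Optimality is always meant up to the value of $\lambda$, which is arbitrary in $\Sch_\omega$. We make no such claim for (b) and (h).
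\end{Rem}

The choice $\omega(t)=\log(1+t)$ gives the following statement. In \cite[Corollary 3.19]{BJO} the factor $1+|\alpha|$ has the exponent $+N$.

\begin{Cor}
A smooth function $f$ belongs to $\Sch(\R^d)$ and satisfies $\supp\hat f\subseteq Q_R$ if and only if, for every $N$,
\[
|D^\alpha f(x)|\le C_NR^{|\alpha|}(1+|\alpha|)^{-N}(1+|x|)^{-N},\qquad\alpha\in\N_0^d,\ x\in\R^d.
\]
\end{Cor}

\section{Unbounded support and arbitrary polynomials}

An unbounded set may carry no bounded polynomial other than the constants. The Gabor condition does not suffer from this difficulty.

\begin{Th}\label{closed}
Let $K\subsetneq\R^d$ be any non-empty closed set and $f\in\Sch_\omega(\R^d)$. Then $\supp\hat f\subseteq K$ if and only if \eqref{gest} holds for every $\lambda>0$.
\end{Th}

\begin{proof}
Necessity is trivial if $K^\circ=\emptyset$. Otherwise it follows from Theorem \ref{opt}(1), Lemma \ref{fam}(ii) and \eqref{gabor}. For sufficiency, let $t\to\infty$ in $\hat f(a)=\int V_{\psi_t}f(x,a)\,dx$.
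\end{proof}

From now on $P$ is a complex polynomial of degree $m\ge1$, $R>0$, and $V_R=\{\xi\in\R^d:|P(\xi)|\le R\}$. The next result is \cite[Theorem 4.2]{BJO} with $|x/(n+1)|$ in place of $|x/(n+1)|^{1/m}$.

\begin{Th}\label{iter}
Let $f\in\Sch_\omega(\R^d)$. Then $\supp\hat f\subseteq V_R$ if and only if, for every $\lambda>0$,
\begin{equation}\label{iter2}
|P(D)^nf(x)|\le C_\lambda R^ne^{-\lambda\omega\left(\frac x{n+1}\right)},\qquad n\in\N_0,\ x\in\R^d.
\end{equation}
\end{Th}

\begin{proof}
If $0\ne f$ and $\supp\hat f\subseteq V_R$, apply \eqref{poly2} to $P^n$ with $K=V_R$ and $s=1/(n+1)$. Conversely, \eqref{iter2} gives $|P(\xi)|^n|\hat f(\xi)|\le CR^n(n+1)^d$, so $\hat f=0$ outside $V_R$.
\end{proof}

It is natural to ask whether the dilation can be removed here too. To answer this we need a fact about powers of polynomials in one variable.

\begin{Lemma}\label{powers}
For each $m$ there is $A\in\N$ with the following property. Let $q$ be a non-constant polynomial of degree at most $m$ with $\max_{|\zeta|\le1}|q|=1$. Then for every $k\ge1$ there are $n\in\N$ and $j\in[k,Ak]$ such that $|(q^n)^{(j)}(0)|\ge4^{-j}j!$.
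\end{Lemma}

\begin{proof}
Let $u(r)=\log\max_{|\zeta|\le r}|q|$. The coefficients of $q$ have modulus at most $1$, so $0<u(2)\le m+1$. We may assume that $q(\zeta_0)=1$ for some $|\zeta_0|=1$. On the disc $|\zeta-\zeta_0|\le1$ we have $\re(q-1)\le\varepsilon:=e^{u(2)}-1$. By Carath\'eodory's inequality, the Taylor coefficients of $q-1$ at $\zeta_0$ have modulus at most $2\varepsilon$. Therefore
\[
e^{u(4)}\le1+2\varepsilon\sum_{j=1}^m5^j\le1+5^{m+1}\varepsilon\le(1+\varepsilon)^{5^{m+1}},
\]
that is, $u(4)\le5^{m+1}u(2)$.

Take $A\ge5^{m+1}(m+3)/\log2$, and let $n$ be the least integer with $nu(2)\ge2k$. Then $nu(2)\le(m+3)k$, and so $e^{nu(4)}\le2^{Ak}$. The coefficients $c_j$ of $q^n$ satisfy $|c_j|\le\min\{1,2^{Ak}4^{-j}\}$. Hence
\[
e^{2k}\le\sum_j|c_j|2^j\le2^k+\sum_{j=k}^{Ak}|c_j|2^j+1.
\]
The sum on the right exceeds $1\ge\sum_{j\ge k}2^{-j}$. Thus $|c_j|\ge4^{-j}$ for some $j\in[k,Ak]$.
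\end{proof}

The answer depends on a comparison between the real distance $\delta(\xi)$ and the complex distance
\[
\rho(\xi)=\min\big\{1,\dist\big(\xi,\{z\in\C^d:|P(z)|\ge R\}\big)\big\}.
\]
We put $\omega_\lambda^\star(0)=+\infty$.

\begin{Th}\label{crit}
Let $K$ be a closed set with non-empty interior. The following are equivalent.
\begin{itemize}
\item[(a)] For all $f\in\PW_K^\omega$ and $\lambda>0$ there is $C_\lambda$ such that
\begin{equation}\label{free}
|P(D)^nf(x)|\le C_\lambda R^ne^{-\lambda\omega(x)},\qquad n\in\N_0,\ x\in\R^d.
\end{equation}
\item[(b)] For all $f\in\PW_K^\omega$, the sequence $R^{-n}P(D)^nf$ is bounded in $\Sch_\omega$.
\item[(c)] For every $\lambda>0$ there is $\mu>0$ such that
\[
\omega_\lambda^\star(\rho(\xi))\le\kappa_\mu^\star(\delta(\xi))+\mu\omega(\xi)+\mu,\qquad\xi\in K^\circ.
\]
\end{itemize}
\end{Th}

\begin{proof}
Dividing $P$ by $R$, we may take $R=1$. Clearly (b) implies (a).

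(c)$\Rightarrow$(b). Here $\rho>0$ on $K^\circ$, and $|P|\le1$ on the complex ball with centre $\xi$ and radius $\rho(\xi)$. By Cauchy's inequalities, Lemma \ref{prop}(iv) and (c),
\[
|\partial^\beta P^n(\xi)|\le(e\sqrt d)^{|\beta|}M^\lambda_{|\beta|}e^{\mu+E_\mu(\xi)}.
\]
We may assume that $\mu\ge\lambda$. Lemma \ref{flat} with parameter $2\mu$ and Leibniz' rule give
\[
|\partial^\alpha(P^n\hat f)(\xi)|\le C(2e\sqrt d)^{|\alpha|}M^\lambda_{|\alpha|}e^{-\lambda\omega(\xi)}
\]
uniformly in $n$. Since $\lambda$ is arbitrary, (b) follows from Lemma \ref{prop}(iii).

(a)$\Rightarrow$(c). Fix $\lambda$. By Lemma \ref{prop}(iii) there are $\nu$ and $C_0$ with
\begin{equation}\label{nu}
\inf_{k\in\N_0}(4ed)^kM_k^\nu t^{-k}\le C_0e^{-\lambda\omega(t)},\qquad t>0.
\end{equation}
Let $A$ be as in Lemma \ref{powers}. By the Banach-Steinhaus theorem and \eqref{F1}, there are $\nu_1$ and $C$ such that
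\[
|\partial^\alpha(P^n\hat f)|\le C\|\hat f\|_{\nu_1}M^{A\nu}_{|\alpha|},\qquad f\in\PW_K^\omega,\ n\in\N_0,\ \alpha\in\N_0^d.
\]
Given $\xi\in K^\circ$, take $\chi$ from Lemma \ref{cut} for $\nu_1$ and $r=\delta(\xi)/4$. Let $\hat f$ be the convolution of $\chi$ with the indicator function of $B(\xi,\delta(\xi)/2)$. Then $f\in\PW_K^\omega$ and $\hat f=1$ near $\xi$. Estimating $\|\hat f\|_{\nu_1}$ by \eqref{F2} and \eqref{scale}, we obtain
\begin{equation}\label{derP}
|\partial^\alpha P^n(\xi)|\le BM^{A\nu}_{|\alpha|},\qquad B=e^{\mu+E_\mu(\xi)}\ge1,
\end{equation}
with $\mu$ independent of $\xi$, $n$ and $\alpha$. The case $\alpha=0$ shows that $|P|\le1$ on $K^\circ$.

Suppose that $0<\rho=\rho(\xi)<1$. Choose a unit vector $\theta\in\C^d$ with $|P(\xi+\rho\theta)|=1$. Lemma \ref{powers} applies to $q(\zeta)=P(\xi+\zeta\rho\theta)$. By \eqref{derP}, for each $k\ge1$ there is $j\in[k,Ak]$ with $4^{-j}j!\le(d\rho)^jBM_j^{A\nu}$. Using $j!\ge(j/e)^j$ and Lemma \ref{prop}(ii), we get
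\[
\frac k{4ed\rho}\le\frac j{4ed\rho}\le B^{1/j}(M_j^{A\nu})^{1/j}\le B^{1/k}(M_{Ak}^{A\nu})^{1/(Ak)}=(BM_k^\nu)^{1/k}.
\]
Hence $t^ke^{-\rho t}\le(k/\rho)^k\le B(4ed)^kM_k^\nu$ for all $t>0$, and this also holds for $k=0$. By \eqref{nu}, $e^{\lambda\omega(t)-\rho t}\le C_0B$. After enlarging $\mu$, this is the inequality in (c). For $\rho(\xi)=1$ the inequality holds as soon as $\mu\ge\omega_\lambda^\star(1)$.

It remains to exclude $\rho(\xi)=0$. The set $\{|P|=1\}$ has empty interior in $\R^d$. So such a point $\xi$ would be a limit of points $\xi_k\in K^\circ$ with $0<\rho(\xi_k)\to0$. Then $\omega_\lambda^\star(\rho(\xi_k))\to\infty$ while $E_\mu(\xi_k)$ stays bounded, contrary to what we have proved.
\end{proof}

For the usual weights the criterion takes a simple form.

\begin{Cor}\label{cases}
Let $K=V_R$ have non-empty interior, and consider the statement that \eqref{free} holds for all $f\in\PW_K^\omega$ and all $\lambda>0$.
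\begin{itemize}
\item[(i)] It is false for every weight if $|P|$ has a local maximum on $\R^d$ with value $R$.
\item[(ii)] It is true if there is no such local maximum and $\omega(t^2)=O(\omega(t))$ as $t\to\infty$. This covers the Schwartz class.
\item[(iii)] For $\omega(t)=t^\sigma$, $0<\sigma<1$, it is true if and only if, for some $c>0$,
\[
\rho(\xi)\ge c\min\{\delta(\xi),(1+|\xi|)^{\sigma-1}\},\qquad\xi\in K^\circ.
\]
\end{itemize}
\end{Cor}

\begin{proof}
(i) Such a point lies in $K^\circ$, and $\rho=0$ there.

(ii) Let $Z$ be the real zero set of the real polynomial $Q=R^2-|P|^2$. H\"ormander's inequality \cite{H1} gives $c,N>0$ with
\[
|Q(\xi)|\ge c(1+|\xi|)^{-N}\min\{1,\dist(\xi,Z)\}^N,\qquad\xi\in\R^d.
\]
By hypothesis $Z\cap K^\circ=\emptyset$, so $\dist(\xi,Z)\ge\delta(\xi)$ on $K^\circ$. If $\rho(\xi)<1$, the mean value theorem gives $Q(\xi)\le C(1+|\xi|)^m\rho(\xi)$. Hence $1/\rho\le C((1+|\xi|)/\delta)^{N'}$ on $K^\circ$, for some $N'$.

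The assumption on $\omega$ implies $\omega(t_1t_2)\le C(\omega(t_1)+\omega(t_2)+1)$ and $\omega(t)\le C\sqrt t$. By the latter, $\lambda\omega(t)\le\rho t$ for $t\ge(C\lambda/\rho)^2$. Therefore
\[
\omega_\lambda^\star(\rho)\le\lambda\omega\big((C\lambda/\rho)^2\big)\le\mu\big(\omega(1/\delta)+\omega(\xi)+1\big)
\]
for some $\mu$. Since $\mu\omega(1/\delta)\le\kappa_\mu^\star(\delta)+1$, condition (c) of Theorem \ref{crit} holds.

(iii) Both $\omega_\lambda^\star(r)$ and $\kappa_\lambda^\star(r)$ have the form $c_\lambda r^{-\sigma/(1-\sigma)}+O_\lambda(1)$, where $c_\lambda>0$ and $c_\lambda\to\infty$ as $\lambda\to\infty$. As $\delta\le1$, condition (c) becomes
\[
\rho^{-\sigma/(1-\sigma)}\le C\big(\delta^{-\sigma/(1-\sigma)}+|\xi|^\sigma\big),
\]
which is equivalent to the stated inequality.
\end{proof}

\begin{Ex}
Let $d=1$, $P(\xi)=1+i\xi-\xi^2$ and $R=1$. Then $|P|^2=1-\xi^2+\xi^4$ and $V_1=[-1,1]$. Take $f\in\PW^\omega_{V_1}$ with $\hat f(0)\ne0$. The number $(P^n\hat f)^{(k)}(0)$ is a polynomial in $n$ with leading term $(in)^k\hat f(0)$, and its modulus is at most $\|x^kP(D)^nf\|_{L^1}$. If \eqref{iter2} held with $(n+1)^\vartheta$ in place of $n+1$, we would get $n^k=O(n^{\vartheta(k+1)})$ for every $k$, and hence $\vartheta\ge1$. So, for every weight, the power of $n+1$ in Theorem \ref{iter} cannot be lowered.
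\end{Ex}

\begin{Ex}
Let $d=2$, $P(\xi)=1-\xi_1^2-\xi_2^3$ and $R=1$. The only critical point of $P$ is the origin, and it is not a local maximum of $|P|$. By Corollary \ref{cases}(ii), the iterates $P(D)^nf$ are bounded in $\Sch(\R^2)$ for every Schwartz function $f$ with $\supp\hat f\subseteq V_1$.

On the other hand, at $\xi=(0,t)$ with small $t>0$ we have $\delta(\xi)\ge t$, while $\rho(\xi)\le t^{3/2}$ because $P(it^{3/2},t)=1$. By Corollary \ref{cases}(iii), for each weight $\omega(t)=t^\sigma$ there is $f\in\PW^\omega_{V_1}$ whose iterates are unbounded in $\Sch_\omega$. Thus the possibility of removing the dilation depends on the weight, even for real polynomials.
\end{Ex}

\end{document}
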